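\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dac}{\Delta_{\rm ac}}

\begin{document}

\begin{center}\Large\bf
Asymptotic zero behavior of non-Hermitian orthogonal polynomials
for sums of exponential weights
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study polynomials of degree about $tn$ that are orthogonal on a system of
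arcs with respect to a complex weight $\sum_j c_{j,n}h_j(z)e^{n\phi_j(z)}$.
The number of terms is arbitrary and the exponents may be any Abelian integrals.
Assume that certain constants attached to the weight have $n$th root limits, and
that the contour has a free endpoint. We prove that the zeros then have a limit
distribution for all but countably many $t$. Nothing is assumed about
$S$-curves or about the complement of the support. For Laguerre polynomials with
negative parameter, the constants record the distance of the parameter to the
integers.

The proof does not select a contour. It rests on the subharmonicity of the
determinant of a family of ultrametric norms over a field of exponentials. The
same principle shows that the focusing nonlinear Schr\"odinger equation has a
weak semiclassical limit at all times for step amplitudes with piecewise linear
phases.
\end{abstract}

\section{Introduction}

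Polynomials that are orthogonal with respect to an analytic weight have no
preferred contour of orthogonality, and yet their zeros tend to settle on
definite curves. A model case is the Laguerre polynomial $L_d^{(-n)}(nz)$ with
real $n>0$, which is orthogonal with respect to $z^{-n}e^{-nz}$ on a loop around
$[0,\infty)$. Kuijlaars and McLaughlin \cite{KM} showed that for $d/n\to t>1$ the
zeros have a limit distribution provided that
\begin{equation}\label{L}
 L=\lim_{n\to\infty}\left[\dist(n,\mathbb Z)\right]^{1/n}
\end{equation}
exists, and that this distribution depends on $L$. Their theorem corrected a
conjecture from \cite{MMO}.

The general question behind this example concerns polynomials $P_n\not\equiv0$
of degree at most $d_n$ with
\begin{equation}\label{orth}
 \int_\Sigma P_n(z)z^mw_n(z)\,dz=0,\qquad m=0,\dots,d_n-1 .
\end{equation}
For which varying complex weights $w_n$ do the zeros have a limit distribution?

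The theory of Stahl \cite{Stahl} and of Gonchar and Rakhmanov \cite{GR} gives an
answer when $w_n$ behaves like a single exponential $e^{n\phi}$, the contour can
be deformed to an $S$-curve, and the support of the equilibrium measure has
connected complement. For the existence of $S$-curves see \cite{Rakh,KS}, and for
the Riemann-Hilbert approach to polynomial $\phi$ see \cite{BM}. The Laguerre
example already violates the condition on the complement. For a sum of
exponentials it is not even known what should replace the $S$-curve.
Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR} examined a sum of two
exponentials. They explained the zeros for some values of the parameters, made
conjectures for others, and found a range in which they could only describe the
numerical results.

In this paper we prove that the limit exists for sums of any number of
exponentials. The parameter $n$ tends to infinity through an unbounded set of
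positive real numbers. Let $Z\subset\C$ be finite. Let $\Sigma$ be a finite union
of smooth simple oriented arcs, possibly going to infinity, that meet each other
and $Z$ only at endpoints. On each arc the weight is a finite sum
\begin{equation}\label{weight}
 w_n(z)=\sum_j c_{j,n}\,h_j(z)\,e^{n\phi_j(z)},\qquad c_{j,n}\in\C,
\end{equation}
which may differ from arc to arc. The functions $h_j$ and $\phi_j$ continue
analytically along every path in $\C\setminus Z$, and each derivative $\phi_j'$
has only finitely many branches. To make the integrals converge we assume that,
on the arc in question, $\Re\phi_j$ is bounded above,
$\Re\phi_j(z)/\log|z|\to-\infty$ as $z\to\infty$, and $h_je^{n\phi_j}$ is
integrable for some $n$.

The counterpart of (\ref{L}) is as follows. Take a closed disk
$B\subset\C\setminus Z$, and let $\Lambda$ be the additive group generated by all
branches of the $\phi_j$ in $B$. Let $\A_0$ be the ring of families $f=(f_n)$
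generated by $1$, the $(c_{j,n})$, all branches of the $h_j$ in $B$, and the
$(e^{n\omega})$ where $\omega$ is a \emph{constant} belonging to $\Lambda$. We
assume that
\begin{equation}\label{H}
 \lim_{n\to\infty}\Big(\max_B|f_n|\Big)^{1/n}\quad
 \text{exists and is finite for every } f\in\A_0 .
\end{equation}
This does not depend on $B$. It holds automatically if the $c_{j,n}$ do not
depend on $n$ and $\Lambda$ contains no non-zero imaginary constant.

We normalize $P_n$ by $\max_{|z|\le1}|P_n(z)|=1$ and put
\begin{equation}\label{Rn}
 R_n(z)=\frac1{2\pi i}\int_\Sigma\frac{P_n(s)w_n(s)}{s-z}\,ds .
\end{equation}
A \emph{free endpoint} is a finite endpoint $z_*\notin Z$ that belongs to only one
arc, and near which $|w_n|^{1/n}$ does not tend to zero uniformly.

\begin{theorem}\label{thm1}
Assume {\rm(\ref{H})}. There is a countable set $T$ with the following property.
Let $t\in(0,\infty)\setminus T$, and suppose that
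\begin{enumerate}
\item[\rm(i)] $\Sigma$ has a free endpoint, or
\item[\rm(ii)] $\limsup\big|\int_\Sigma P_n^2w_n\,dz\big|^{1/n}>0$ for some
solutions of {\rm(\ref{orth})} with $d_n/n\to t$.
\end{enumerate}
Then there is a probability measure $\mu_t$ on $\C$ such that the following hold
for every choice of $d_n$ and $P_n$ with $d_n/n\to t$.
\begin{enumerate}
\item[\rm(a)] The measures $\frac1{d_n}\sum_{P_n(z)=0}\delta_z$, with zeros counted
by multiplicity, converge weakly to $\mu_t$.
\item[\rm(b)] The functions $\frac1n\log|P_n|$ and $\frac1n\log|R_n|$ converge in
$L^1_{\rm loc}(\C)$ and $L^1_{\rm loc}(\C\setminus\Sigma)$, respectively. The
limits do not depend on the choice.
\item[\rm(c)] The measure $\mu_t$ is singular with respect to area.
\end{enumerate}
\end{theorem}

\begin{remark}
Both (\ref{H}) and (i) hold for every non-zero weight $\sum_jh_je^{n\phi_j}$ on
$[-1,1]$ with entire $h_j$ and $\phi_j$ and $\phi_j(0)=0$. For example, the
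polynomials of degree $n$ for the weight $1+e^{\kappa nz}$ have a limit zero
distribution for every complex $\kappa$, with at most countably many exceptions
on each ray from the origin.
\end{remark}

\begin{remark}
For the Laguerre weight, $\phi(z)=-z-\log z$ and
$\A_0=\mathbb Z[e^{\pm2\pi in}]$. Condition (\ref{H}) for $f_n=e^{2\pi in}-1$ is
the existence of (\ref{L}). For $t>1$, condition (ii) holds if $L>0$, by the
classical formula for the norm. So \cite{KM} shows that (\ref{H}) cannot be
omitted.

Nor can $T$ be omitted. For the same weight and integer $n$, the polynomial of
degree $n$ is $z^n$. The one of degree $n-1$ is a partial sum of $e^{nz}$, which
satisfies (ii) and whose zeros tend to the Szeg\H{o} curve. Hence $1\in T$.

Some condition like (i) or (ii) is needed as well. The weight
$\cos(n\arccos z)/\sqrt{1-z^2}$ on $[-1,1]$, with integer $n$, has the form
(\ref{weight}). For $2d_n\le n$ every polynomial of degree at most $d_n$ solves
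(\ref{orth}).
\end{remark}

As is pointed out in \cite{KM}, the need to select a contour also arises in the
work of Kamvissis, McLaughlin and Miller \cite{KMM} on the limit $\hbar\to0$ of
the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
 i\hbar\psi_t+\tfrac12\hbar^2\psi_{xx}+|\psi|^2\psi=0,\qquad
 \psi(x,0)=A(x)e^{iS(x)/\hbar}.
\end{equation}
Special analytic data and soliton ensembles are treated in
\cite{KMM,TVZ,KR,LM}. Jenkins and McLaughlin \cite{JM} obtained the asymptotics
for a square barrier up to a finite time; later times are studied in \cite{EKT}
by modulation theory. For step data the scattering coefficients are sums of
exponentials, and our method gives the limit at all times. We use the global
$L^2$ solution of \cite{Tsu}.

\begin{theorem}\label{thm2}
Let $A$ be a complex step function with compact support. Let $S$ be real,
continuous and piecewise linear, with $S'=0$ where $A=0$. Then for every
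$t\in\mathbb R$ the measures $|\psi(x,t)|^2dx$ converge weakly as $\hbar\to0$ to
a measure of total mass $\int|A|^2dx$.
\end{theorem}

In particular, the limit exists at all times for a set of initial data that is
dense in $L^2(\mathbb R)$.

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} are existence theorems, and they are less
explicit than the results of \cite{KM,JM}. The measure $\mu_t$ is characterized
by the problem for $N$ in section 3.1. We do not prove that its support consists
of analytic arcs, and we do not determine $T$.
\end{remark}

Section 2 contains the main tool, Proposition \ref{main}. Theorem \ref{thm1} is
proved in section 3 and Theorem \ref{thm2} in section 4. The idea is to record
the exponential growth of all combinations $f_1P_n+f_2R_n$ in which $f_1,f_2$ are
sums of exponentials. Along a subsequence this gives an ultrametric norm at each
point of the plane. The determinant of such a family of norms is subharmonic.
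Applied to the maximum of two limits, this forces them to coincide.

Several ingredients have a history. Ultrametric limits of WKB problems appear in
\cite{KNPS}, and the linear algebra of section 2.2 is known \cite{GI,BE}. In
dimension two, Lemma \ref{vol} is a form of a lemma of Eremenko and Sodin
\cite{ES}. We prove it with the sup-convolution from the theory of viscosity
solutions \cite{CIL}. The passage to large spaces of monomials is modeled on
Steinmetz's treatment of moving targets \cite{Stein}.

\section{Subharmonic families of norms}

\subsection{Rates}

We count the constant $-\infty$ as subharmonic. Let $F=(F_n)$ be scalar or vector
valued analytic functions on a domain, with $\frac1n\log\|F_n\|$ locally bounded
above. Along a subsequence, $\frac1n\log\|F_n\|$ converges in $L^1_{\rm loc}$ to a
subharmonic function, or locally uniformly to $-\infty$. We call the limit the
\emph{rate} of $F$ and denote it by $[F]$. Hartogs' lemma says that
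$\limsup\max_E\frac1n\log\|F_n\|\le\max_E[F]$ for compact $E$. See
\cite[\S3.2]{Hor} for these facts. An inequality between subharmonic functions
that holds almost everywhere holds everywhere. Therefore
\[
 [fF]=[f]+[F],\qquad [F+G]\le\max([F],[G])
\]
at every point.

Assume (\ref{H}), and let $B\subset\C\setminus Z$ be a disk. If $f\in\A_0$, then
all $f_n$ lie in one finite dimensional space of analytic functions. On the unit
sphere of this space $\log|\cdot|$ is bounded in $L^1_{\rm loc}$. So $f$ has a
rate without passing to a subsequence, and this rate is constant. The elements of
rate $-\infty$ form a prime ideal of $\A_0$. We let $k$ be the field of fractions
of the quotient.

Let $\A=\A(B)$ be the countable ring generated by $\A_0$ and the $(e^{n\phi})$
with $\phi\in\Lambda$. The derivatives of the elements of $\Lambda$ form a free
abelian group of finite rank. Choose $\varphi_1,\dots,\varphi_r\in\Lambda$ whose
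derivatives are a basis, and put $E_i=(e^{n\varphi_i})$. Every $f\in\A$ is a finite
sum $\sum_{m\in\mathbb Z^r}f^{(m)}E^m$ with $f^{(m)}\in\A_0$. The finite rates of
the terms are distinct at almost every point, and so $f$ has the rate
\begin{equation}\label{gauss}
 \Big[\sum_m f^{(m)}E^m\Big](z)=\max_m\big([f^{(m)}]+\Re\, m\cdot\varphi(z)\big).
\end{equation}
For each $z$, this extends to the field of rational functions
$K=k(E_1,\dots,E_r)$ as the logarithm of a non-Archimedean absolute value. We call
such a logarithm a \emph{valuation}. Since all branches were used, restriction to
a smaller disk identifies the corresponding rings and fields.

\subsection{Norms}

In this subsection $K$ is any field with a valuation $[\cdot]$. A \emph{norm} on a
vector space over $K$ is a function $N$ with values in $[-\infty,\infty)$ such that
\[
 N(xv)=[x]+N(v),\qquad N(v+v')\le\max(N(v),N(v')).
\]
Equality holds in the second relation if $N(v)\ne N(v')$. We allow $N(v)=-\infty$
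for $v\neq0$. The standard norm on $K^p$ is $N^0(\sum x_ie_i)=\max[x_i]$. Vectors
$v_i$ are \emph{$\eps$-orthogonal} if
$N(\sum x_iv_i)\ge\max N(x_iv_i)-\eps$ for all $x_i$, and \emph{orthogonal} if this
holds with $\eps=0$. For a norm on $K^p$ we define
\begin{equation}\label{det}
 \det N=\inf\Big(\sum_{i=1}^pN(v_i)-[\det(v_1,\dots,v_p)]\Big),
\end{equation}
where the infimum is over all bases.

\begin{lemma}\label{lin}
\begin{enumerate}
\item[\rm(a)] An $\eps$-orthogonal basis attains the infimum {\rm(\ref{det})} up to
$p\eps$.
\item[\rm(b)] The infimum may be restricted to bases containing a given $v\ne0$.
Hence, if $N\le N'$ and $\det N>-\infty$, then
\begin{equation}\label{rigid}
 0\le N'(v)-N(v)\le\det N'-\det N .
\end{equation}
\item[\rm(c)] If $N-N^0$ is bounded on $K^p\setminus\{0\}$ and $\eps>0$, then some
basis is orthogonal for $N^0$ and $\eps$-orthogonal for $N$.
\end{enumerate}
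\end{lemma}

\begin{proof}
(a) We may assume that the $N(v_i)$ are finite. If $v_j'=\sum_ix_{ij}v_i$ is
another basis, then $[x_{ij}]\le N(v_j')-N(v_i)+\eps$. Now expand $\det(x_{ij})$.

(b) Write $v=\sum x_iv_i$, and choose $i$ with $x_i\ne0$ and
$N(v)\le[x_i]+N(v_i)$. Replacing $v_i$ by $v$ does not increase the expression in
(\ref{det}).

(c) Choose $v_1$ at which $N-N^0$ is within $\eps/p$ of its infimum. Scale it so
that $N^0(v_1)=0$ and one coordinate, say the $j$th, equals $1$. Any $v\neq 0$ can
be written as $xv_1+v'$, where the $j$th coordinate of $v'$ is zero. Then
$N^0(xv_1)=[x]\le N^0(v)$, and $N(xv_1)\le N(v)+\eps/p$ by the choice of $v_1$. The
same bounds follow for $v'$. Continue by induction in the coordinate hyperplane.
\end{proof}

\subsection{Subharmonicity of the determinant}

We begin with the field $\Q$, where $[x]=0$ for $x\ne0$. Let $W$ be a finite
dimensional space over $\Q$, and let $N$ be a norm that is finite on
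$W\setminus\{0\}$. The subspaces $\{N\le s\}$ form a flag. In this case we write
\[
 \vol(W,N)=\min\sum_iN(v_i)
\]
for the determinant. The minimum is attained by every basis adapted to the flag.
We recall that any two flags have a common adapted basis. In particular, for a
subspace $W'$,
\begin{equation}\label{sub}
 \vol(W,N)=\vol(W',N)+\min\sum_iN(v_i),
\end{equation}
where the minimum is over all bases of complements of $W'$.

\begin{lemma}\label{vol}
Let $N_z$ be a norm on $W$ for each $z$ in a domain. Suppose that the functions
$z\mapsto N_z(v)$, $v\ne0$, are subharmonic and uniformly bounded on compact sets.
Then $\vol(W,N_z)$ is subharmonic.
\end{lemma}

\begin{proof}
Let $B$ be a closed disk in the domain, and put
\[
 N^\delta_z(v)=\sup_{y\in B}\big(N_y(v)-|z-y|^2/\delta\big).
\]
This is a norm for each $z$, and $N_z^\delta(v)+|z|^2/\delta$ is convex in $z$. For
$z\in B$, only points with $|y-z|\le C\sqrt\delta$ matter in the supremum. On a
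smaller disk, and for small $\delta$, the function $N^\delta_z(v)$ is therefore a
continuous supremum of the subharmonic functions $N_{z+h}(v)-|h|^2/\delta$. So it
is subharmonic. It decreases to $N_z(v)$ as $\delta\downarrow0$, by upper
semicontinuity. Thus it is enough to show that $f(z)=\vol(W,N^\delta_z)$ is
subharmonic.

For a basis $b$ put $f_b(z)=\sum_{v\in b}N^\delta_z(v)$, so that $f=\min_bf_b$.
Given $z\pm h$, choose $b$ adapted to the flags at both points. Then
\[
 f(z)\le f_b(z)\le\tfrac12\big(f(z+h)+f(z-h)\big)+(\dim W)|h|^2/\delta .
\]
So $f+(\dim W)|z|^2/\delta$ is bounded and midpoint convex, hence convex. It follows
that $\Delta f$ is a measure whose singular part is non-negative. By Alexandrov's
theorem, $f$ and the $f_b$ have second order Taylor expansions almost everywhere,
and these give the absolutely continuous parts of their Laplacians. There are
only countably many bases. Hence almost every $z$ is a density point of a set
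$\{f=f_b\}$ at which both expansions exist. There the expansions agree. Since $f_b$
is subharmonic, the absolutely continuous part of $\Delta f$ is non-negative too.
\end{proof}

Now let $k\supset\Q$ be any countable field with a valuation that vanishes on
$\Q\setminus\{0\}$. Let $\varphi_1,\dots,\varphi_r$, $r\ge0$, be analytic in a
domain, and give $K=k(E_1,\dots,E_r)$ the valuations (\ref{gauss}). A
\emph{subharmonic family} on $K^p$ consists of a norm $N_z$ for each valuation
$[\cdot](z)$, such that $z\mapsto N_z(v)$ is subharmonic whenever the entries of $v$
are Laurent polynomials in the $E_i$.

The maximum of two subharmonic families is again one. In the setting of section
2.1, let $Y=(Y_n)$ be analytic matrices with $p$ columns, with
$\frac1n\log\|Y_n\|$ locally bounded above. By a diagonal argument, $[Yv]$ exists
for all $v\in\A^p$ along a subsequence. Then $N(v)=[Yv]$ extends to a subharmonic
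family on $K^p$.

We write $\Dac u$ for the absolutely continuous part of $\Delta u$. If $u$ and
$\tilde u$ are subharmonic and not identically $-\infty$, then
\begin{equation}\label{local}
 \Dac u=\Dac\tilde u\quad\text{almost everywhere on }\{u=\tilde u\},
\end{equation}
see \cite[Theorem 1.1]{APR}. This is needed only for part (b) below, which in turn
is used only for Theorem \ref{thm1}(c).

\begin{proposition}\label{main}
Let $N$ be a subharmonic family on $K^p$.
\begin{enumerate}
\item[\rm(a)] The function $z\mapsto\det N_z$ is subharmonic.
\item[\rm(b)] If $\det N\not\equiv-\infty$ and $e_1,\dots,e_q$ are orthogonal for
every $N_z$, then $\Delta\det N\ge\sum_{i\le q}\Dac N(e_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We work locally and make two reductions. The determinants of
$\max(N,N^0-M)$ decrease to $\det N$ as $M\to\infty$. Since
$N\le N^0+\max_iN(e_i)$, we may thus assume that $|N-N^0|\le C$. Next, $k$ is an
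increasing union of finitely generated fields, and the corresponding determinants
decrease to $\det N$. So we may assume that $k=\Q(c_1,\dots,c_s)$.

Let $U_D\subset k$ be the $\Q$-span of the monomials of degree at most $D$ in the
$c_i$, and put
\[
 V_D=\bigoplus_{\max|m_i|\le D}U_DE^m .
\]
Then $V_DV_{D'}\subset V_{D+D'}$, and every element of $K$ is a quotient of two
elements of some $V_D$. By Hilbert's theorem, $\dim V_D$ is a polynomial in $D$ for
large $D$. Formula (\ref{gauss}) and the symmetry $m\mapsto-m$ show that
$\vol(V_D,[\cdot](z))$ does not depend on $z$. Therefore, by Lemma \ref{vol},
\[
 f_D(z)=\frac{\vol(V_D^p,N_z)-\vol(V_D^p,N^0_z)}{\dim V_D}
\]
is subharmonic. Also $|f_D|\le pC$. We claim that $f_D(z)\to\det N_z$ for every $z$.

Fix $z$ and $\eps$, and take the basis $v_1,\dots,v_p$ of Lemma \ref{lin}(c). After
clearing denominators, $v_i\in V_{D_0}^p$ for some $D_0$. The subspace
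$W'=\bigoplus_iV_{D-D_0}v_i$ of $V_D^p$ has codimension $o(\dim V_D)$. By
(\ref{sub}), replacing $V_D^p$ by $W'$ changes the numerator of $f_D(z)$ by at most
$C$ times this codimension. On $W'$ we have
\[
 \vol(W',N_z)-\vol(W',N_z^0)
 =\dim V_{D-D_0}\Big(\sum_i\big(N_z(v_i)-N^0_z(v_i)\big)+O(\eps)\Big),
\]
where the error is at most $p\eps$. By Lemma \ref{lin}(a),
$\sum N_z^0(v_i)=[\det(v_1,\dots,v_p)](z)$, and the sum in the last formula is
within $p\eps$ of $\det N_z$. This proves the claim.

By dominated convergence, $\det N$ satisfies the sub-mean inequality. It is upper
semicontinuous because it is an infimum of upper semicontinuous functions. This
proves (a).

(b) The orthogonality survives both reductions. So
$\vol(V_D^q,N)=\dim V_D\sum_{i\le q}N(e_i)+\text{const}$. Apply (\ref{sub}) to
$V_D^q\subset V_D^p$. The minimum in (\ref{sub}) is attained, and it is taken over
countably many subharmonic functions. Hence (\ref{local}) gives
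$\Delta f_D\ge\Dac f_D\ge\sum_{i\le q}\Dac N(e_i)$. The resulting inequality for
$\Delta f_D$ passes to the limit in the sense of distributions, first in $D$, then
in the subfields, and then in $M$. In the last step we use that
$\Dac\max(N(e_i),-M)$ increases to $\Dac N(e_i)$, again by (\ref{local}).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The limit problem}

Let $X$ be the plane with $Z$ and the endpoints of the arcs removed. The row
$Y_n=(P_n,R_n)$ is the first row in the Riemann-Hilbert problem of Fokas, Its and
Kitaev \cite{FIK}. It continues analytically across $\Sigma\cap X$ from both sides,
and
\[
 Y_{n,+}=Y_{n,-}J_n,\qquad J_n=\begin{pmatrix}1&w_n\\0&1\end{pmatrix}.
\]
Let $d_n/n\to t>0$. Our assumptions on the weight give, for every $M$ and large $n$,
\begin{equation}\label{mom}
 \int_\Sigma(1+|z|)^{Mn}|w_n(z)|\,|dz|\le e^{C_Mn}.
\end{equation}
By (\ref{orth}), $z^{d_n}R_n(z)$ is the Cauchy integral of $s^{d_n}P_n(s)w_n(s)$.
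Thus
\[
 |P_n(z)|\le\max(1,|z|)^{d_n},\qquad
 |R_n(z)|\le\frac{e^{Cn}\max(1,|z|)^{-d_n}}{\dist(z,\Sigma)} .
\]
A local deformation of the contour shows that the continuations $Y_{n,\pm}$ are
also bounded by $e^{Cn}$ near each point of $\Sigma\cap X$. So every sequence of
$n$'s has a subsequence along which $N(v)=[Yv]$ exists and solves the following
problem.

\subsubsection*{Problem for $N$:}
\begin{enumerate}
\item[(a)] On each disk in $X\setminus\Sigma$, $N$ is a subharmonic family on
$K^2$. These families agree on overlaps.
\item[(b)] Near each point of $\Sigma\cap X$, the families on the two sides extend
to subharmonic families $N_\pm$ on a full disk, and $N_+(v)=N_-(Jv)$.
\item[(c)] The functions $u_1=N(e_1)$ and $u_2=N(e_2)$ satisfy
$u_1\not\equiv-\infty$ and, for some $C$,
\[
 u_1(z)\le t\log^+|z|+C,\qquad u_2(z)\le-t\log^+|z|+C .
\]
\end{enumerate}

We denote the set of solutions by $\mathcal N_t$. It is closed under taking maxima
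and adding constants. Since $Je_1=e_1$, the function $u_1$ extends to a subharmonic
function on $\C$. For a solution that comes from $Y_n$, the normalization of $P_n$
and Hartogs' lemma give
\begin{equation}\label{normal}
 \max_{|z|\le1}u_1(z)=0 .
\end{equation}

Since $\det J=1$, Proposition \ref{main} shows that $\det N$ is subharmonic on
$X$. It is at most $u_1+u_2$, so that the finitely many points of $\C\setminus X$
are removable. The same reasoning shows that $\det\max(N,\tilde N)$ is subharmonic
on $\C$ for any $N\in\mathcal N_t$ and $\tilde N\in\mathcal N_{\tilde t}$. For a
single solution $N$, the function $\det N$ is bounded above, and hence it is a
constant in $[-\infty,\infty)$.

\subsection{Proper solutions}

For $N\in\mathcal N_t$ put
\[
 \ell_1=\limsup_{z\to\infty}(u_1(z)-t\log|z|),\qquad
 \ell_2=\limsup_{z\to\infty}(u_2(z)+t\log|z|).
\]
Then $\det N\le\ell_1+\ell_2$. We call $N$ \emph{proper} if $\ell_1$ and $\ell_2$
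are finite.

Far out on $\Sigma$, the quantity $N(we_1)+t\log|z|=[w]+u_1+t\log|z|$ tends to
$-\infty$. By (b) it follows that for every real $c$,
\begin{equation}\label{trunc}
 \max(u_2+t\log|z|,c)\ \text{ extends subharmonically to a neighborhood of }\infty .
\end{equation}
The function $u_1-t\log|z|$ is subharmonic at $\infty$ as well. So if $N$ is proper,
the sub-mean inequality shows that $u_1-t\log|z|\to\ell_1$ and
$u_2+t\log|z|\to\ell_2$ in measure on the annuli $\rho<|z|<2\rho$, with normalized
area, as $\rho\to\infty$.

\begin{proposition}\label{proper}
There is a countable set $T$ such that the following holds for $t\notin T$. If
$\mathcal N_t$ contains a proper solution, then any two elements of $\mathcal N_t$
differ by a constant, and their determinants are finite.
\end{proposition}

\begin{proof}
Let $T$ be the set of $t$ for which there are proper $N,N'\in\mathcal N_t$ with
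\begin{equation}\label{pair}
 \ell_1+\ell_2=\ell_1'+\ell_2',\qquad \kappa:=\ell_1'-\ell_1\ge0,
\end{equation}
such that $N\ne N'$ or $\det N=-\infty$. Suppose that $T$ is uncountable. Choose
such a pair for each $t\in T$. Attach to it the number $t$ and, for both members of
the pair, the numbers
\begin{equation}\label{coord}
 \ell_1,\quad \ell_2,\quad \sup_{|z|>m}(u_1-t\log|z|),\quad
 \sup_{|z|>m}(u_2+t\log|z|),\quad \sup_BN(v).
\end{equation}
Here $m\in\mathbb N$, $B$ is a rational disk with closure in $X\setminus\Sigma$, and
$v\in\A(B)^2$. This maps $T$ into the second countable space
$[-\infty,\infty]^{\mathbb N}$. Among the $t$ mapped into a given basic open set,
at most one is the largest. So there are $t$ and $t_j=t+\delta_j$ in $T$, with
$\delta_j\downarrow0$, such that all the numbers (\ref{coord}) for $t_j$ converge to
those for $t$. Let $(N,N')$ be the pair for $t$, and let $N^j$ be the first member of
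the pair for $t_j$.

\medskip\noindent
\emph{Step 1: $\det N=\ell_1+\ell_2$.}
Put $F_j=\det\max(N,N^j)$. This is subharmonic on $\C$, and
$F_j\le\delta_j\log^+|z|+C_j$. By the convergence in measure noted above, there are
points $z\to\infty$ along which $\ell_1,\ell_2,\ell_1^j,\ell_2^j$ are all attained as
limits. At these points $u_1^j>u_1$ and $u_2>u_2^j$ eventually.

Let $v=x_1e_1+x_2e_2$. At such a point, $N^j(v)=[x_1]+u_1^j$ if
$[x_1]+u_1^j\ge[x_2]+u_2$, and $N(v)=[x_2]+u_2$ otherwise. So $e_1,e_2$ are
orthogonal for $\max(N,N^j)$, and
\[
 F_j(z)=u_1^j(z)+u_2(z)=\delta_j\log|z|+\ell_1^j+\ell_2+o(1).
\]
The maximum principle in the exterior of a disk now gives, for every disk $B$,
\begin{equation}\label{lower}
 \sup_BF_j\ge\ell_1^j+\ell_2-C_B\,\delta_j .
\end{equation}
On the other hand, for a rational disk $B$ and any basis $v_1,v_2\in\A(B)^2$ of
$K^2$,
\[
 \limsup_{j\to\infty}\sup_BF_j\le\sup_BN(v_1)+\sup_BN(v_2)-\inf_B\,[\det(v_1,v_2)].
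\]
Combine this with (\ref{lower}), shrink $B$ to a point, and take the infimum over
the bases. We get $\det N\ge\ell_1+\ell_2$, as required. In the same way
$\det N'=\ell_1'+\ell_2'$.

\medskip\noindent
\emph{Step 2: $N=N'$.}
Let $\eps>0$. If $m$ is large, and then $j$ is large, the convergence of
(\ref{coord}) gives
\[
 \det\max(N^j,N')\le\max(\ell_1+\delta_j\log|z|,\ell_1')
 +\max(\ell_2-\delta_j\log|z|,\ell_2')+\eps
\]
for $|z|>m$. This holds first off $\Sigma$, and then everywhere by subharmonicity.
On the circle $|z|=2me^{\kappa/\delta_j}$ the right-hand side is
$\det N'+\eps+o(1)$, by (\ref{pair}) and Step 1. By the maximum principle the same
bound holds for $|z|\le2m$. Then (\ref{rigid}) gives $N^j\le N'+\eps+o(1)$ there.
Letting $j\to\infty$, $m\to\infty$ and $\eps\to0$, we find
$\sup_BN(v)\le\sup_BN'(v)$ for all $B$ and $v$. Hence $N\le N'$. The determinants are
finite and equal, so $N=N'$ by (\ref{rigid}).

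\medskip
Steps 1 and 2 contradict the choice of the pair. Thus $T$ is countable. For
$t\notin T$, any two proper solutions differ by a constant and have finite
determinant. Finally let $N^*\in\mathcal N_t$ be proper and $N\in\mathcal N_t$
arbitrary. Then $\max(N^*,N+s)$ is proper, and so it equals $N^*+c$. For large $s$ we
have $c>0$, because $u_1\not\equiv-\infty$. It follows that $N+s=N^*+c$.
\end{proof}

\subsection{Determinants over the field $k$}

Under condition (i) we do not know in advance that a proper solution exists. To
get around this we use finite dimensional spaces over $k$.

On a disk in $X$, let $S_D$ be the set of all sums of at most $D$ branches of the
functions $\pm\phi_j'$. It is finite and invariant under analytic continuation. Its
cardinality $s_D$ grows at most polynomially, so that
\begin{equation}\label{folner}
 \liminf_{D\to\infty}s_{D+1}/s_D=1 .
\end{equation}
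Choose a primitive $\phi\in\Lambda$ of each element of $S_{D+1}$. Let
$W_D\subset K^2$ be the vector space over $k$ with the basis
\begin{equation}\label{basis}
 e^{n\phi}e_1\quad(\phi'\in S_{D+1}),\qquad e^{n\phi}e_2\quad(\phi'\in S_D).
\end{equation}
For $N\in\mathcal N_t$ we define
\[
 G_D(z)=\det\big(N_z|_{W_D}\big)-\sum\Re\phi(z).
\]
The determinant is taken over $k$ in the basis (\ref{basis}), and the sum runs over
the same basis. The result does not depend on the choice of the primitives. The
matrix $J$ maps $W_D$ to itself, and it does so with determinant one. So
Proposition \ref{main}, with $r=0$, shows that $G_D$ is a single valued subharmonic
function on $X$. Since
\begin{equation}\label{GD}
 G_D\le s_{D+1}u_1+s_Du_2\le t(s_{D+1}-s_D)\log^+|z|+C_D,
\end{equation}
it extends to $\C$. If $G_D\not\equiv-\infty$, then (\ref{GD}) gives
\begin{equation}\label{mass}
 \int_\C\Delta G_D\le2\pi t(s_{D+1}-s_D).
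\end{equation}

\begin{lemma}\label{nondeg}
Let $N\in\mathcal N_t$. If $\det N$ is finite, or if $\Sigma$ has a free endpoint,
then $G_D\not\equiv-\infty$ for every $D$.
\end{lemma}

\begin{proof}
If $\det N$ is finite, then at a fixed point $N_z\ge N_z^0-C$ by (\ref{rigid}). The
basis (\ref{basis}) is orthogonal over $k$ for $N_z^0$. So $G_D(z)$ is finite.

Now let $z_*$ be a free endpoint. We use the field $K$ of a small disk around $z_*$.
In it $w\ne0$. Put $z=z_*+e^\zeta$. By (b), $N$ continues to a subharmonic family
$N_\zeta$ on a half-plane $\Re\zeta<c$, and
$N_{\zeta+2\pi i}(v)=N_\zeta(J^{\pm1}v)$. The valuation of $k$ does not depend on the
point. Therefore the restriction of $\max(N_\zeta,N_{\bar\zeta})$ to $W_D$ is a
subharmonic family over $k$, and its determinant $F(\zeta)$ is subharmonic. Suppose
that $G_D\equiv-\infty$. Then $F=-\infty$ on the real axis, which is not polar, and so
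$F\equiv-\infty$.

Choose $\zeta$ with $\Im\zeta=\pi$ and $u_1(z)>-\infty$. Then
$\zeta=\bar\zeta+2\pi i$. For $v=x_1e_1+x_2e_2$ we have
$J^{\pm1}v-v=\pm wx_2e_1$, so that
\[
 \max(N_\zeta(v),N_{\bar\zeta}(v))\ge[x_2]+[w]+u_1 .
\]
Also $[x_1]+u_1\le\max(N_\zeta(v),[x_2]+N_\zeta(e_2))$. Together these give
$\max(N_\zeta,N_{\bar\zeta})\ge N_z^0-C$. Hence $F(\zeta)$ is finite, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $T$ be as in Proposition \ref{proper}, and let $t\notin T$. We first show that
any two elements of $\mathcal N_t$ differ by a constant.

\medskip\noindent
\emph{Case} (ii). Let $\gamma_n$ be the coefficient of $z^{d_n}$ in $P_n$, and put
$m_n=\int_\Sigma z^{d_n}P_nw_n\,dz$. Then $\int_\Sigma P_n^2w_n\,dz=\gamma_nm_n$, with
$|\gamma_n|\le1$ and $|m_n|\le e^{Cn}$. So there is a subsequence along which
$|\gamma_n|,|m_n|\ge e^{-C'n}$ and a limit $N$ exists. Cauchy's inequality and
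Hartogs' lemma give $\ell_1\ge-C'$. If the circle $|z|=\rho$ is large and transversal
to $\Sigma$, then
\[
 m_n=-\oint_{|z|=\rho}z^{d_n}R_n(z)\,dz
 +\int_{\Sigma\cap\{|z|>\rho\}}z^{d_n}P_nw_n\,dz .
\]
By (\ref{mom}) the last integral is at most $e^{-(C'+1)n}$ for large $\rho$. So by
Hartogs' lemma, the function (\ref{trunc}) with $c=-C'-1$ is at least $-C'$ somewhere
on the circle. Thus $\ell_2\ge-C'$. The solution $N$ is proper, and Proposition
\ref{proper} applies.

\medskip\noindent
\emph{Case} (i). By Proposition \ref{proper} we may assume that there is no proper
solution. Let $N,N'\in\mathcal N_t$. Then $\det\max(N,N')=-\infty$. Fix
$z\in X\setminus\Sigma$ at which $u_1$ and $u_1'$ are finite. By Lemma \ref{lin}(b)
there are $y_j\in K$ such that both $N_z(e_2-y_je_1)$ and $N_z'(e_2-y_je_1)$ tend to
$-\infty$. Hence
\[
 N_z(x_1e_1+x_2e_2)=u_1(z)+\lim_{j\to\infty}[x_1+x_2y_j](z),
\]
and the same holds for $N'$. Thus $N'=N+(u_1'-u_1)$ almost everywhere, and so
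\[
 G_D'=G_D+(s_D+s_{D+1})(u_1'-u_1).
\]
By Lemma \ref{nondeg} and (\ref{mass}), the total variation of $\Delta(u_1'-u_1)$ is
at most $4\pi t(s_{D+1}-s_D)/(s_D+s_{D+1})$. It is zero by (\ref{folner}). So
$u_1'-u_1$ is harmonic in $\C$. The means of its modulus over the circles $|z|=\rho$
are $O(\log\rho)$, and hence it is constant.

\medskip
In both cases exactly one $N\in\mathcal N_t$ satisfies (\ref{normal}), and
$G_D\not\equiv-\infty$ by Lemma \ref{nondeg}. By (\ref{GD}), $u_2$ is finite almost
everywhere. Every subsequential limit of $Y_n$, for every choice of $d_n$ and $P_n$,
is this $N$. This proves part (b).

Put $\mu_t=\Delta u_1/(2\pi t)$. Taking Laplacians in (b), we see that the zero
counting measures converge vaguely to $\mu_t$, and so $\mu_t(\C)\le1$. The circular
means of $G_D$ do not decrease. Hence the first inequality in (\ref{GD}) gives
$s_{D+1}\,t\mu_t(\C)-s_Dt\ge0$. By (\ref{folner}), $\mu_t(\C)=1$, and part (a) follows.

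The first $s_{D+1}$ vectors in (\ref{basis}) are orthogonal over $k$ for every $N_z$,
and $N(e^{n\phi}e_1)=u_1+\Re\phi$. So Proposition \ref{main}(b) gives
$\Delta G_D\ge s_{D+1}\Dac u_1$. By (\ref{mass}) and (\ref{folner}), $\Dac u_1=0$. This
proves part (c). \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

\subsection{Preliminaries}

We put $n=1/\hbar$ and write $\lambda=\xi+i\eta$ for the spectral variable. We begin
with standard facts on solutions of (\ref{nls}) in the Schwartz class, see
\cite{FT,KMM}. The equation is the compatibility condition of $\hbar\Psi_x=U\Psi$ and
$\hbar\Psi_t=V\Psi$, where
\[
 U=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix},\qquad
 V=\lambda U+\frac i2\begin{pmatrix}|\psi|^2&\hbar\psi_x\\
 \hbar\bar\psi_x&-|\psi|^2\end{pmatrix}.
\]
Let $\Psi(\lambda;x,t)$ be the solution with $\Psi(\lambda;0,0)=I$. It is entire in
$\lambda$, it has determinant one, and $\Psi(\bar\lambda)^*=\Psi(\lambda)^{-1}$. For
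$\eta\ge0$ there are Jost functions $M=(M_1,M_2)$, analytic for $\eta>0$, with
$M_1\to e_1$ as $x\to-\infty$ and $M_2\to e_2$ as $x\to+\infty$. They satisfy
\begin{equation}\label{jost}
 \Psi(\lambda;x,t)M(\lambda;0,0)=M(\lambda;x,t)
 \begin{pmatrix}e^{-i\theta/\hbar}&0\\0&e^{i\theta/\hbar}\end{pmatrix},
 \qquad\theta=\lambda x+\lambda^2t .
\end{equation}
The determinant $a(\lambda)=\det M$ does not depend on $x$ and $t$. We put
\[
 g_j=-\hbar\log\|M_j\|,\qquad \alpha_\hbar=-\hbar\log|a|,\qquad
 m_\hbar(x,t)=\int_{-\infty}^x|\psi(y,t)|^2dy .
\]
With $s_1=|M_{21}|/\|M_1\|$ and $s_2=|M_{12}|/\|M_2\|$, the two linear equations give
\begin{equation}\label{deriv}
 \partial_xg_1=2\eta s_1^2,\qquad \partial_xg_2=-2\eta s_2^2,\qquad
 |\partial_tg_1|\le2|\xi|\,\partial_xg_1+\eta|\psi| .
\end{equation}
So $g_1$ and $g_2$ are non-negative superharmonic functions of $\lambda$ that vanish on
the real line, and $g_1+g_2\le\alpha_\hbar$. For fixed $\hbar$, uniformly as
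$\lambda\to\infty$ with $\eta\ge0$,
\begin{equation}\label{asym}
 g_1=\frac{m_\hbar(x,t)\,\eta}{2|\lambda|^2}+O(|\lambda|^{-2}).
\end{equation}
The same holds for $g_2$, with the mass to the right of $x$.

Now consider the data of Theorem \ref{thm2}. We may assume that $A$ is supported in
$[0,l]$ and that $S(0)=0$. Divide $[0,l]$ into consecutive intervals of lengths
$l_1,\dots,l_\nu$ on which $A=A_j$ and $S'=\kappa_j$ are constant. Put
\[
 \lambda_j=\lambda+\tfrac12\kappa_j,\qquad q_j=\sqrt{\lambda_j^2+|A_j|^2},\qquad
 U_j=\begin{pmatrix}-i\lambda_j&A_j\\-\bar A_j&i\lambda_j\end{pmatrix},
\]
where $q_j\sim\lambda$ at infinity. Solving the $x$-equation on each interval, we find
that $M_1(\lambda;0,0)=e_1$ and
\begin{equation}\label{data}
 M_2(\lambda;0,0)=e^{i\sum l_j\lambda_j/\hbar}\,y,\qquad
 y=e^{-l_1U_1/\hbar}\cdots e^{-l_\nu U_\nu/\hbar}e_2 .
\end{equation}
Here $e^{-l_jU_j/\hbar}=\sum_\pm\frac12(I\pm iU_j/q_j)e^{\pm il_jq_j/\hbar}$. So the
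entries of $y$ have the form (\ref{weight}), with $Z$ the set of zeros of the $q_j$ and
with $\Lambda$ generated by the $il_jq_j$. If $A_j=0$, then $q_j=\lambda$. Therefore the
average of an element of $\Lambda$ over its branches is a multiple of $\lambda$. So
$\Lambda$ contains no non-zero constant, and (\ref{H}) holds.

For large $|\lambda|$ with $\eta\ge0$ we have $\Im q_j\ge0$. Then (\ref{data}) gives
$a=e^{i\sum l_j(\lambda_j-q_j)/\hbar}(1+O(1/\lambda))$, uniformly in $\hbar$. Hence,
uniformly on compact subsets of $\{|\lambda|\ge\rho_0,\ \eta\ge0\}$,
\begin{equation}\label{alpha}
 \alpha_\hbar\to\alpha:=\sum_jl_j\Im(\lambda_j-q_j)
 =\frac{m_0\,\eta}{2|\lambda|^2}+O(|\lambda|^{-2}),\qquad m_0=\int|A|^2dx .
\end{equation}

Fix $t$. For each $\hbar$ we replace the initial datum by a smooth function supported in
$[0,l]$. The solution depends continuously on the datum in $L^2$ \cite{Tsu}, and so does
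$M_2(\lambda;0,0)$. We take the approximation so close that $\psi(\cdot,t)$ changes by at
most $\hbar$ in $L^2$, and $M_2(\lambda;0,0)$ changes by at most $e^{-1/\hbar^2}$ for
$|\lambda|\le1/\hbar$. This affects neither the statement of the theorem, nor any rate,
nor (\ref{alpha}). From now on $\psi$ is this Schwartz solution.

\subsection{Convergence of the Jost functions}

\begin{proposition}\label{jostconv}
For every $x$, the function $g_1(\cdot;x,t)$ converges in $L^1_{\rm loc}$ of the open
upper half-plane as $\hbar\to0$.
\end{proposition}

\begin{proof}
By (\ref{jost}), $\hbar\log\|\Psi\|\le|\Im\theta|+\alpha_\hbar+\hbar\log2$ for
$\eta\ge0$. Also $\|\Psi(\bar\lambda)\|=\|\Psi(\lambda)\|$. By (\ref{alpha}) and the
maximum principle, $\hbar\log\|\Psi\|$ is locally bounded above. It vanishes on the real
line, where $\Psi$ is unitary. So the two constants theorem gives
\begin{equation}\label{eta}
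 \hbar\log\|\Psi\|\le C\eta
\end{equation}
on bounded subsets of the upper half-plane.

Let $N(v)=[\Psi v]$ and $N'(v)=[\Psi v]$ be the subharmonic families obtained along two
sequences $\hbar\to0$. Since $\det\Psi=1$, Hadamard's inequality gives $\det N\ge0$ and
$\det N'\ge0$. By Proposition \ref{main}, $F=\det\max(N,N')$ is subharmonic in the upper
half-plane outside $Z$. Using the basis $e_1,e_2$ and (\ref{eta}), we get $F\le2C\eta$ on
bounded sets. In particular the points of $Z$ are removable.

Next we use the basis $e_1,y$. By (\ref{jost}) and (\ref{data}), both families satisfy
$N(e_1)\le\Im\theta$ and $N(y)\le l\eta-\Im\theta$. For $|\lambda|>\rho_0$ we have
$[\det(e_1,y)]=l\eta-\alpha$. So $F\le\alpha$ there, and $\alpha\to0$ at infinity. The
maximum principle gives $F\le0$. By (\ref{rigid}), $N=\max(N,N')=N'$. Since
$g_1=\Im\theta-\hbar\log\|\Psi e_1\|$, the proposition follows.
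\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

It remains to recover the mass from $g_1$, uniformly in $\hbar$. Put
\[
 I_\rho(g)=\frac{4\rho}\pi\int_0^\pi g(\rho e^{i\vartheta})\sin\vartheta\,d\vartheta .
\]
Integrating $\Delta g_j\le0$ against $\sin\vartheta$ shows that $I_\rho(g_j)$ is a concave
function of $\rho^2$. It is non-negative, and hence it does not decrease. By (\ref{asym}),
$I_\rho(g_1)\le m_\hbar(x,t)$ and $I_\rho(g_2)\le m_\hbar(\infty,t)-m_\hbar(x,t)$. Thus
\begin{equation}\label{squeeze}
 0\le m_\hbar(x,t)-I_\rho(g_1)\le m_\hbar(\infty,t)-I_\rho(\alpha_\hbar)
 +I_\rho(\alpha_\hbar-g_1-g_2).
\end{equation}

Fix $\lambda$. If $s_1,s_2\le\frac12$, then $|a|\ge\frac12\|M_1\|\,\|M_2\|$, so that
$\alpha_\hbar-g_1-g_2\le\hbar\log2$. By (\ref{deriv}), the remaining $x$ form a set of
measure at most $4\alpha_\hbar/\eta$. For an interval $Q$ we therefore have
\[
 \int_Q(\alpha_\hbar-g_1-g_2)\,dx\le\hbar|Q|\log2+4\alpha_\hbar^2/\eta .
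\]
We insert this into (\ref{squeeze}) and use (\ref{alpha}). For $|Q|\ge1$ and
$\rho>\rho_0$ we get
\begin{equation}\label{final}
 \limsup_{\hbar\to0}\frac1{|Q|}\int_Q\big|m_\hbar(x,t)-I_\rho(g_1)\big|\,dx\le\frac C\rho,
\end{equation}
with $C$ independent of $Q$.

By Proposition \ref{jostconv} and the bound $0\le g_1\le\alpha_\hbar$, the functions
$\rho\mapsto I_\rho(g_1)$ converge in $L^1_{\rm loc}(\rho_0,\infty)$ for each $x$. They are
concave in $\rho^2$, so they converge at every $\rho>\rho_0$, and they are bounded uniformly
in $x$. Since $\rho$ is arbitrary, (\ref{final}) shows that $m_\hbar(\cdot,t)$ converges in
$L^1_{\rm loc}(\mathbb R)$ to a non-decreasing function $m$. Hence $|\psi(x,t)|^2dx\to dm$
vaguely.

Finally, $g_1=0$ at time zero for $x\le0$. The last inequality in (\ref{deriv}) and the
conservation of mass give
\[
 \int_{-b}^0g_1(\lambda;x,t)\,dx\le|t|\Big(2|\xi|\alpha_\hbar
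 +\eta\sqrt{b\,m_\hbar(\infty,t)}\Big).
\]
Use (\ref{final}) with $Q=[-b,0]$, and let first $b\to\infty$ and then $\rho\to\infty$. This
shows that $m(-\infty)=0$. The reflection $x\mapsto l-x$ gives $m(+\infty)=m_0$. So no mass
is lost, and the convergence is weak. \hfill$\Box$

\end{document}
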